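\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hM}{\hat{M}}
\newcommand{\hS}{\hat{S}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Constant principal curvatures in complex space forms]
{Real hypersurfaces with constant principal curvatures\\ in complex space forms of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

By a theorem of Cartan \cite{Ca38}, a connected hypersurface with constant
principal curvatures in a real hyperbolic space is an open part of a
homogeneous one. Whether the same holds in the complex hyperbolic space
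$\C H^n$, $n\geq 2$, is a long-standing question; see \cite[Section~6]{DDS19}.

Two integers have governed the work on this question. Let $M$ be a real
hypersurface with constant principal curvatures and unit normal field $\xi$,
and let $J$ be the complex structure. We write $g$ for the number of distinct
principal curvatures, and $h(p)$ for the number of principal curvature spaces
onto which $J\xi_p$ has a nonzero projection. Thus $1\leq h\leq g\leq 2n-1$,
and $h=1$ means that $M$ is a Hopf hypersurface. The homogeneous real
hypersurfaces of $\C H^n$ were determined by Berndt and Tamaru \cite{BT07}.
They satisfy $g\in\{2,3,4,5\}$ and $h\leq 3$, with $h\leq 2$ if $n=2$.

Homogeneity of $M$ is known in the following cases. Montiel \cite{Mo85} treated
$g=2$ for $n\geq3$. Berndt and D\'{\i}az-Ramos treated $g=3$ for $n\geq 3$ in
\cite{BD06}, and settled the case $n=2$ completely in \cite{BD07}. The case
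$h=1$ is due to Berndt \cite{Be89}, and the case $h=2$ to D\'{\i}az-Ramos and
Dom\'{\i}nguez-V\'azquez \cite{DD11}. Finally, D\'{\i}az-Ramos,
Dom\'{\i}nguez-V\'azquez and Sanmart\'{\i}n-L\'opez \cite{DDS17} proved
homogeneity when $M$ is also isoparametric, that is, when the nearby parallel
hypersurfaces have constant mean curvature. To our knowledge, no case with
$g\geq4$ and $h\geq3$ has been settled without this further assumption. In this
paper we settle, in every dimension, all cases except $h=g=2n-1$.

\begin{theorem}\label{main}
Let $M$ be a connected real hypersurface in $\C H^n$, $n\geq 2$. Then $M$ has
constant principal curvatures and satisfies $h<2n-1$ on some nonempty open
subset if and only if it is an open part of a homogeneous hypersurface, that
is, of
\begin{itemize}
\item[(i)] a tube around a totally geodesic $\C H^k$, $0\leq k\leq n-1$, or
\item[(ii)] a tube around a totally geodesic $\R H^n$, or
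\item[(iii)] a horosphere, or
\item[(iv)] the ruled minimal hypersurface $W^{2n-1}$ or a hypersurface
equidistant to it, or
\item[(v)] a tube around a Berndt-Br\"uck submanifold $W^{2n-k}_\varphi$
\cite{BB01}, where $2\leq k\leq n-1$, $0<\varphi\leq\pi/2$, and $k$ is even if
$\varphi\neq\pi/2$.
\end{itemize}
\end{theorem}

The condition on $h$ holds as soon as one principal curvature has multiplicity
greater than one. Together with \cite{BD07} for $n=2$, we obtain

\begin{corollary}
Let $M$ be a connected real hypersurface in $\C H^n$, $n\geq2$, with constant
principal curvatures. Then $g\in\{2,3,4,5,2n-1\}$. Moreover, $M$ is an open
part of a homogeneous hypersurface if $g\leq 2n-2$, or if $h\leq 4$. This
includes $g=4$ for all $n$, and $g=5$ for all $n\geq4$.
\end{corollary}

The method also works in the complex projective space $\C P^n$. There the
homogeneous real hypersurfaces have $g\in\{2,3,5\}$ \cite{Ta73}, and the
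classification was known for $g\leq3$ \cite{Ta75,Wa83} and for $h\leq2$
\cite{Ki86,DD11}.

\begin{theorem}\label{projective}
Let $M$ be a connected real hypersurface in $\C P^n$, $n\geq2$, with constant
principal curvatures. If $M$ is not an open part of a homogeneous
hypersurface, then $h=g$ on an open dense subset, and either
\begin{itemize}
\item[(i)] $g=2n-1$, or
\item[(ii)] $0$ is the only multiple principal curvature, the set of principal
curvatures is symmetric about $0$, and $g\equiv3 \pmod 4$.
\end{itemize}
In particular, $g$ is never an even number greater than $2$.
\end{theorem}

We do not prove the full conjecture that constant principal curvatures force
homogeneity. In $\C H^n$, what remains open is the case $n\geq3$ in which all
principal curvatures are simple and $J\xi$ is, at a generic point, orthogonal
to no principal direction. In $\C P^n$ the alternative (ii) remains as well. We
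know of no example in these cases.

As in \cite{DDS17,GTY15}, we lift $M$ through the Hopf map. A principal
curvature vector orthogonal to $J\xi$ generates a plane conic in the lift, and
the shape operator is a rational function along this conic. This description
of curvature leaves is classical \cite{CR15}. So is the comparison of antipodal
points of a leaf, which goes back to Nomizu \cite{No75} and M\"unzner
\cite{Mu80}, and so is the use of a Riccati equation along nullity geodesics
\cite{Fe70}. In our situation the lift is not known to be isoparametric. The
main point is that the antipodal comparison nevertheless determines the lengths
of all projections of $J\xi$ up to a single parameter
(Proposition~\ref{reflection}). We show that this parameter is constant, and
then $M$ is isoparametric. A few special values of the principal curvature
need separate arguments.

\section{Preliminaries}

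Let $c\in\{1,-1\}$, and let $\bar M$ be $\C P^n$ or $\C H^n$ with holomorphic
sectional curvature $4c$. Let $M$ be a connected real hypersurface of $\bar M$
with constant principal curvatures, and put $N=2n-1$. We use the following
known results.

\begin{theorem}\label{known}
The hypersurface $M$ is an open part of a homogeneous hypersurface in each of
the following cases:
\begin{itemize}
\item[(a)] $M$ is isoparametric;
\item[(b)] $c=-1$ and $g\leq 3$;
\item[(c)] $c=-1$ and $h$ is constant and at most $2$.
\end{itemize}
\end{theorem}

Part (a) is \cite[Corollary~1.3]{DDS17} for $c=-1$. For $c=1$ it combines
results of Wang, Kimura, Park and Xiao, and is stated after Theorem~1.1 in
\cite{GTY15}. Part (b) is \cite{Mo85,BD06,BD07}, and part (c) is
\cite{Be89,DD11}.

Since $M$ has constant mean curvature, it is real analytic. Hence, if a
nonempty open subset of $M$ lies in a homogeneous hypersurface, then so does
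$M$. We may therefore work locally.

Let $S$ be the shape operator with respect to $\xi$, and put $U=-J\xi$. Let
$\lambda_1,\dots,\lambda_g$ be the distinct principal curvatures. For a
principal curvature $\lambda$ we denote by $T_\lambda$ its principal curvature
space and by $b_\lambda$ the length of the projection of $U$ onto $T_\lambda$.
We abbreviate $b_i=b_{\lambda_i}$ and define
\[
T_\lambda^0=T_\lambda\cap U^\perp,\qquad P(z)=\det(z-S),\qquad
\delta(z)=z-c\sum_{i=1}^g\frac{b_i^2}{z-\lambda_i}.
\]
The polynomial $P$ has constant coefficients, whereas the rational function
$\delta$ depends on the point of $M$. We have $h=N$ precisely when all the
spaces $T^0_\lambda$ are zero.

We equip $\C^{n+1}$ with the scalar product
$\langle v,w\rangle=\mathrm{Re}\,(cv_0\bar w_0+v_1\bar w_1+\dots+v_n\bar w_n)$,
and write $J$ for multiplication by $i$ and $x$ for the position vector. The
Hopf map is a semi-Riemannian submersion from the quadric
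$\langle x,x\rangle=c$ onto $\bar M$. Its fibres are tangent to $V=Jx$, and
$\langle V,V\rangle=c$. We identify vectors on $\bar M$ with their horizontal
lifts.

The preimage $\hM$ of $M$ is a hypersurface of the quadric with unit normal
$\xi$. Its shape operator $\hS=-d\xi$ is given by
\begin{equation}\label{lift}
\hS V=U,\qquad \hS Z=SZ+c\langle Z,U\rangle V\quad\text{for } Z\perp V.
\end{equation}
Thus $S$ is the compression of $\hS$ to $V^\perp$, that is, the restriction of
$\hS$ followed by the orthogonal projection. The quadric has constant
curvature, so the Codazzi equation says that $\nabla\hS$ is totally symmetric.
Writing $\adj$ for the adjugate, we get from (\ref{lift})
\begin{equation}\label{char}
\det(z-\hS)=P(z)\delta(z),\quad
\langle\adj(z-\hS)V,V\rangle=cP(z),\quad
\langle(z-\hS)^{-1}V,V\rangle=\frac{c}{\delta(z)}.
\end{equation}

\begin{lemma}\label{constant}
If $b_1,\dots,b_g$ are constant on a nonempty open subset of $M$, then $M$ is
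an open part of a homogeneous hypersurface.
\end{lemma}

\begin{proof}
By (\ref{char}) the characteristic polynomial of $\hS$ is constant over that
subset. The hypersurface parallel to $\hM$ at distance $t$ has mean curvature
\[
-\frac{d}{dt}\log\det\Big(\cos(\sqrt c\,t)-\frac{\sin(\sqrt c\,t)}{\sqrt c}\,\hS\Big),
\]
which then depends only on $t$. This hypersurface is the preimage of the one
parallel to $M$, and by (\ref{lift}) both have the same mean curvature. So
Theorem~\ref{known}\,(a) applies.
\end{proof}

We call a nonempty connected open subset of $M$ \emph{regular} if it carries a
unit normal field, each $b_i$ is identically zero or nowhere zero on it, and,
whenever $b_i=0$, the function $\delta(\lambda_i)$ is identically zero or
nowhere zero on it. Every nonempty open set contains a regular one. For the
rest of this section we assume that $M$ itself is regular.

Fix a principal curvature $\lambda$ and put $E=\ker(\lambda-\hS)$. For
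$Z\perp V$ we have
\[
(\lambda-\hS)(Z+\theta V)=(\lambda-S)Z-\theta U+(\lambda\theta-c\langle Z,U\rangle)V.
\]
This proves

\begin{lemma}\label{kernel}
We have $E\cap V^\perp=T^0_\lambda$. If $b_\lambda=0$ and $\delta(\lambda)=0$,
then $E=T_\lambda\oplus\R(Y+V)$, where $Y\perp T_\lambda$ is the horizontal
vector with $(\lambda-S)Y=U$. In all other cases $E=T_\lambda^0$. In
particular, $E$ has constant rank.
\end{lemma}

Let $p\in\hM$ and let $X\in E_p$ with $\langle X,X\rangle=1$. We extend $X$ to
a local unit section of $E$ that is invariant under the circle action. We put
\[
\kappa=\lambda^2+c,\qquad f=\xi+\lambda x,\qquad K=X^\perp\subset T_p\hM,
\]
and consider the endomorphisms $B=(\lambda-\hS)|_K$ and $L=\nabla X|_K$ of the
$N$-dimensional space $K$. If $\kappa\neq0$, we define
\[
a(s)=\cos(\sqrt\kappa\,s),\qquad \sigma(s)=\frac{\sin(\sqrt\kappa\,s)}{\sqrt\kappa},
\qquad \tau(s)=\frac{\lambda}{\kappa}\,(1-a(s)).
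\]
If $\kappa=0$, we define $a=1$, $\sigma=s$ and $\tau=\lambda s^2/2$. Finally,
let
\[
\Phi(s)=a(s)+\sigma(s)L+\tau(s)B .
\]

\begin{lemma}\label{conic}
The geodesic of $\hM$ with initial vector $X$ is tangent to $E$ and is given by
$x(s)=a(s)x+\sigma(s)X+\tau(s)f$, where $x$, $X$ and $f$ are evaluated at $p$.
For small $s$, the tangent space of $\hM$ at $x(s)$ is $K\oplus\R x'(s)$, and
the restriction of $\lambda-\hS$ at $x(s)$ to $K$ is
\[
B(s)=B\Phi(s)^{-1}.
\]
If $X\in T^0_\lambda$, then the geodesic is tangent to $T^0_\lambda$, and
$Jx(s)=\Phi(s)V$.
\end{lemma}

\begin{proof}
For sections $X_1,X_2$ of $E$ and any tangent vector $Z$, the Codazzi equation
gives
\[
\langle(\lambda-\hS)\nabla_{X_1}X_2,Z\rangle
=\langle(\nabla_{X_1}\hS)X_2,Z\rangle
=\langle(\nabla_Z\hS)X_1,X_2\rangle
=\langle(\lambda-\hS)\nabla_ZX_1,X_2\rangle=0.
\]
So $E$ is autoparallel, and the geodesic stays tangent to $E$. As
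$df=\lambda-\hS$, the vector $f$ is constant along the geodesic. The Gau\ss\
formula gives $x''=\lambda\xi-cx=\lambda f-\kappa x$, whose solution is the
stated one. The span of $x(s)$, $\xi(s)$ and $x'(s)$ does not depend on $s$,
and $K$ is its orthogonal complement.

Now vary the initial point. The map $\Psi_s=a(s)x+\sigma(s)X+\tau(s)f$ sends a
neighbourhood of $p$ into $\hM$ and satisfies $f\circ\Psi_s=f$. For $Z\in K$
the derivative of $X$ in $\C^{n+1}$ along $Z$ is $LZ$, because
$\langle \hS Z,X\rangle=\langle Z,X\rangle=0$. Hence $d\Psi_s|_K=\Phi(s)$, and
differentiating $f\circ\Psi_s=f$ gives $B(s)\Phi(s)=B$.

If $X\in T_\lambda^0$, the geodesic stays horizontal, since $V$ is a Killing
field. Moreover $V\in K$ and $BV=\lambda V-U=Jf$, and the invariance of $X$
gives $LV=JX$. Thus $\Phi(s)V=Jx(s)$.
\end{proof}

We shall use these formulas for all $s\in\C$, extending the scalar product
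complex bilinearly and $J$ complex linearly. The vectors $x(s)$,
$\xi(s)=f-\lambda x(s)$, $V(s)=Jx(s)$ and $U(s)=-J\xi(s)$ are entire functions
of $s$. Let $\hS(s)$ be the operator that equals $\lambda-B(s)$ on $K$ and
$\lambda$ on $x'(s)$. It is meromorphic in $s$. Let $S(s)$ be its compression
to $V(s)^\perp$.

By the identity theorem, the following holds away from the poles of $\hS(s)$:
the operator $\hS(s)$ is self-adjoint, $\hS(s)V(s)=U(s)$, and $S(s)$ has
characteristic polynomial $P$. For real $s$, the operator $S(s)$ acts on a
Euclidean space, so (\ref{char}) holds with numbers $b_i(s)^2\geq0$ of sum $1$.
No completeness of $M$ is involved here.

\begin{lemma}\label{inverse}
Suppose that $E_p$ is nondegenerate. Let $F$ be its orthogonal complement in
$T_p\hM$, and put $R=(B|_F)^{-1}$. Then $B(s)$ preserves $F$, vanishes on
$E_p\cap K$, and
\[
R(s):=(B(s)|_F)^{-1}=a(s)R+\sigma(s)R(\nabla_X\hS)R+\tau(s).
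\]
In particular, $\hS(s)$ has no pole where the right-hand side is invertible.
\end{lemma}

\begin{proof}
The self-adjoint operator $B\Phi(s)^{-1}$ has image $F$, and hence kernel
$E_p\cap K$. From $B(s)\Phi(s)R=\mathrm{id}_F$ we see that $R(s)$ is $\Phi(s)R$
followed by the orthogonal projection $RB$ onto $F$. It remains to note that
$BLZ=(\nabla_Z\hS)X=(\nabla_X\hS)Z$ for $Z\in K$.
\end{proof}

\section{The Classification}

Throughout this section we assume that $M$ has constant principal curvatures
and is \emph{not} an open part of a homogeneous hypersurface. We replace $M$ by
an arbitrary regular open subset. By Lemma~\ref{constant} and
Theorem~\ref{known},
\begin{equation}\label{standing}
\text{$\delta$ is not the same at all points of $M$, and if $c=-1$, then $g\geq4$ and $h\geq3$.}
\end{equation}
Our aim is to show that the spaces $T_\lambda^0$ vanish. We first dispose of
three special values of $\lambda$ in $\C H^n$.

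\begin{proposition}\label{zero}
If $c=-1$ and $0$ is a principal curvature, then $T^0_0=0$.
\end{proposition}

\begin{proof}
Suppose not, and let $X$ be a local unit section of $T_0^0$ on $M$. By
Lemma~\ref{conic}, the geodesics $\gamma_q$ of $M$ with initial vectors $X_q$
stay tangent to $T^0_0$. Since $S\gamma_q'=0$, they are geodesics of $\C H^n$,
and $\xi$ is parallel along them. Fix one of them, $\gamma$. Then $U$ and
$\psi=J\gamma'$ are parallel orthonormal fields along $\gamma$. We trivialize
the orthogonal complement of $\gamma'$ in $TM$ by parallel translation and use
matrix notation on it, with ${}^T$ denoting the transpose.

Varying $q$ orthogonally to $X$ produces Jacobi fields $Z(s)=A(s)Z(0)$, where
\begin{equation}\label{jacobi}
A''=(I+3\psi\psi^T)A,\qquad A(0)=I.
\end{equation}
Put $\Lambda=A'A^{-1}$. Differentiating $S\gamma_q'=0$ with respect to $q$
gives $SZ'=-(\nabla_ZS)\gamma'$. The Codazzi equation of $M$ therefore yields
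\[
(SZ)'=(\nabla_{\gamma'}S)Z-(\nabla_ZS)\gamma'
=\langle Z,U\rangle\psi+2\langle Z,\psi\rangle U .
\]
In other words,
\begin{equation}\label{SA}
(SA)'=CA,\qquad S'=C-S\Lambda,\qquad\text{where } C=\psi U^T+2U\psi^T.
\end{equation}
Differentiating $\langle\gamma_q',U\rangle=0$ with respect to $q$, and using
$\bar\nabla_ZU=JSZ$, we get $U^T\Lambda=\psi^TS$.

We now differentiate the first equation in (\ref{SA}) and insert (\ref{jacobi})
and $S'=(S')^T=C^T-\Lambda^TS$. This gives
\[
S''=2\Lambda^TS\Lambda+(C-2C^T)\Lambda-S-3S\psi\psi^T .
\]
Here $(C-2C^T)\Lambda=-3\psi U^T\Lambda=-3\psi\psi^TS$. Choose a polynomial
$\chi$ with $\chi(\lambda_i)=1/\lambda_i$ for all $\lambda_i\neq0$, so that
$S\chi(S)S=S$. As $S\Lambda=C-S'$, we arrive at
\begin{equation}\label{ode}
S''=2(C-S')^T\chi(S)(C-S')-S-3(S\psi\psi^T+\psi\psi^TS).
\end{equation}

By (\ref{jacobi}), the entries of $A$ and of $CA$ are linear combinations of
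$e^{\pm s}$ and $e^{\pm2s}$. By (\ref{SA}), the matrix $S=(SA)A^{-1}$ is then a
rational function of $e^s$. Away from its poles this rational function is
symmetric, has constant characteristic polynomial, and satisfies (\ref{ode}).
It is therefore bounded for real $s$, and so it is analytic in $e^{-s}$ at
$e^{-s}=0$. Thus, as $s\to\infty$, we have $S'\to0$, $S''\to0$ and
$S\to S_\infty$, where $S_\infty$ is symmetric with the same eigenvalues and
multiplicities as $S$. Passing to the limit in (\ref{ode}) gives
\[
S_\infty+3(S_\infty\psi\psi^T+\psi\psi^TS_\infty)=2C^T\chi(S_\infty)C .
\]
For $Z\perp\psi,U$ this reads $S_\infty Z+3\langle S_\infty Z,\psi\rangle\psi=0$,
which forces $S_\infty Z=0$. Hence $S$ has rank at most $2$. So $g\leq3$,
contrary to (\ref{standing}).
\end{proof}

\begin{proposition}\label{parabolic}
If $c=-1$ and $\lambda=\pm1$ is a principal curvature, then $T^0_\lambda=0$.
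\end{proposition}

\begin{proof}
We first check that $E$ is nondegenerate. By Lemma~\ref{kernel} it can be
degenerate only if $b_\lambda=0$, $\delta(\lambda)=0$ and
$\langle Y,Y\rangle=1$. But $\delta(\lambda)=0$ means
$\langle Y,U\rangle=-\lambda=\mp1$. So $Y=\mp U$, and $U$ is principal, which
contradicts $h\geq3$.

Suppose that $T^0_\lambda$ contains a unit vector $X$. Since $\kappa=0$,
Lemma~\ref{inverse} gives $R(s)=\lambda s^2/2+O(s)$. Thus $R(s)^{-1}\to0$ and
$\det(z-\hS(s))\to(z-\lambda)^{N+1}$ as $s\to\infty$ through real values. Along
a subsequence the numbers $b_i(s)^2$ converge to limits $a_i\geq0$, and
(\ref{char}) gives
\[
\frac{(z-\lambda)^{N+1}}{P(z)}=z+\sum_{i=1}^g\frac{a_i}{z-\lambda_i}.
\]
Every principal curvature other than $\lambda$ is a pole of the left-hand side,
and $\lambda$ is its only zero. The right-hand side has a zero between any two
consecutive poles. So there are at most two poles, and $g\leq3$. This again
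contradicts (\ref{standing}).
\end{proof}

We now turn to a principal curvature $\lambda$ with $\kappa=\lambda^2+c\neq0$.
With $u$ as a variable, we introduce the notation
\[
\beta=\frac{2\lambda}{\kappa},\qquad r=1+\beta u,\qquad
Q(u)=\beta\Big(r^2+\frac{c-\lambda^2}{c+\lambda^2}\,r+1\Big),\qquad
\Pi(u)=\frac{r^NP(\lambda-u/r)}{P(\lambda+u)}.
\]
Neither $Q$ nor $\Pi$ depends on the point of $M$. The map $u\mapsto-u/r$ is an
involution which replaces $r$ by $1/r$. If $m$ is the multiplicity of
$\lambda$, we have
\begin{equation}\label{Pi}
\Pi(0)=(-1)^m,\qquad \Pi(u)\,\Pi(-u/r)=1.
\end{equation}
The next identity is the basis of the rest of the proof.

\begin{proposition}\label{reflection}
Suppose that $\kappa\neq0$ and $T^0_\lambda\neq0$, and define a function on $M$
by $\vartheta=-\det(\beta(\lambda-\hS)-1)$. Then at every point of $M$
\begin{equation}\label{key}
Q(u)\,\delta(\lambda+u)=r^3-\vartheta\,\Pi(u).
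\end{equation}
\end{proposition}

\begin{proof}
We apply Lemma~\ref{conic} to a unit vector $X\in T^0_\lambda$. For small $s$,
the operator $\lambda+t-\hS(s)$ equals $(t\Phi+B)\Phi^{-1}$ on $K$ and $t$ on
$x'(s)$, where $\Phi=\Phi(s)$. Also $V(s)=\Phi V\in K$. The second identity in
(\ref{char}) thus becomes
\begin{equation}\label{entire}
cP(\lambda+t)\det\Phi=t\,\langle\Phi\adj(t\Phi+B)\Phi V,\Phi V\rangle .
\end{equation}
Both sides are entire in $s$. So (\ref{entire}) also holds at the antipodal
parameter $s_*=\pi/\sqrt\kappa$, which is imaginary if $\kappa<0$. There
\[
\Phi=\beta B-1,\qquad \det\Phi=\vartheta .
\]
This operator is self-adjoint and commutes with $B$. For $t=-u/r$ we have
$t\Phi+B=(B+u)/r$, and $u\det(B+u)=P(\lambda+u)\delta(\lambda+u)$ by
(\ref{char}). Hence (\ref{entire}) turns into
\begin{equation}\label{antipode}
-\vartheta\,\Pi(u)=\delta(\lambda+u)\cdot c\langle(\beta B-1)^3(B+u)^{-1}V,V\rangle .
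\end{equation}
Put $z=\lambda+u$. Since $(B+u)V=zV-U$, we have
\[
c\langle V,V\rangle=1,\qquad c\langle(B+u)V,V\rangle=z,\qquad
c\langle(B+u)^2V,V\rangle=z^2+c .
\]
Writing $\beta B-1=\beta(B+u)-r$ and expanding the cube, we get
\begin{equation}\label{cube}
c\langle(\beta B-1)^3(B+u)^{-1}V,V\rangle
=\beta^3(z^2+c)-3\beta^2rz+3\beta r^2-\frac{r^3}{\delta(z)}
=Q(u)-\frac{r^3}{\delta(z)}.
\end{equation}
The last step uses $\beta z=\beta\lambda+r-1$,
$\beta^2(z^2+c)=2\beta\lambda r+(r-1)^2$ and
$1-\beta\lambda=(c-\lambda^2)/\kappa$. Now (\ref{antipode}) and (\ref{cube})
give (\ref{key}).
\end{proof}

If $\lambda\neq0$, then $Q$ is a quadratic polynomial, and (\ref{key})
expresses $\delta$ in terms of $\vartheta$. By (\ref{standing}), the function
$\vartheta$ is then not constant.

\begin{lemma}\label{simple}
Suppose that $\lambda\neq0$, $\kappa\neq0$ and $T^0_\lambda\neq0$. Then
$b_\lambda=0$ and $\delta(\lambda)\neq0$.
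\end{lemma}

\begin{proof}
The right-hand side of (\ref{key}) is finite at $u=0$, with value
$1-(-1)^m\vartheta$. If $b_\lambda=0$ and $\delta(\lambda)=0$, this value is
zero. If $b_\lambda\neq0$, then $\delta$ has a simple pole at $\lambda$, so
$Q(0)=0$. As a polynomial in $r$, $Q$ has two roots with product $1$. So $r=1$
is a double root, and the left-hand side of (\ref{key}) again vanishes at
$u=0$. In both cases $\vartheta=(-1)^m$ is constant, a contradiction.
\end{proof}

Together with Propositions \ref{zero} and \ref{parabolic}, this gives

\begin{corollary}\label{multone}
If $c=-1$, then every principal curvature $\lambda_i$ with $b_i\neq0$ is
simple.
\end{corollary}

To exclude the case left by Lemma~\ref{simple} we need an elementary fact.

\begin{lemma}\label{laurent}
Let $y(\zeta)$ be a nonconstant Laurent polynomial. There are at most two
values $v\in\C$ such that all zeros of $y-v$ in $\C\setminus\{0\}$ are
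multiple.
\end{lemma}

\begin{proof}
Choose $d_1,d_2\geq0$ minimal such that the exponents of $y$ lie in
$[-d_1,d_2]$, and put $d=d_1+d_2\geq1$. We count zeros in $\C\setminus\{0\}$
with multiplicity. If $y-v$ has $d$ zeros, all of them multiple, then $y'$ has
at least $d/2$ zeros on the set $y=v$. If $d_1d_2>0$, then $y-v$ has $d$ zeros
for every $v$, and $y'$ has $d$ zeros. If $d_1d_2=0$, then $y-v$ has $d$ zeros
for all $v$ but one, and $y'$ has at most $d-1$ zeros. In neither case is there
room for three values.
\end{proof}

\begin{proposition}\label{general}
If $\lambda\neq0$ and $\kappa\neq0$, then $T^0_\lambda=0$.
\end{proposition}

\begin{proof}
Suppose that $T_\lambda^0\neq0$. By Lemmas \ref{simple} and \ref{kernel} we
have $b_\lambda=0$, $\delta(\lambda)\neq0$ and $E=T_\lambda$.

\emph{Step 1: the residues of $\delta$.} We subtract the identities (\ref{key})
at two points where $\vartheta$ takes different values. Since $\delta$ has only
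simple real poles, the same follows for $\Pi/Q$, and then for $r^3/Q$. As $r$
and $Q$ have no common zero, $Q$ has two distinct real roots $u_1,u_2$, and
$\Pi$ is finite at both. The corresponding values of $r$ satisfy $r_1r_2=1$, so
$Q(0)\neq0$. If $c=1$, then $|c-\lambda^2|<c+\lambda^2$ and $Q$ has no real
root. Hence $c=-1$.

By (\ref{Pi}) there is a real number $\omega\neq0$ with
$\Pi(u_1)=\omega r_1^3$ and $\Pi(u_2)=r_2^3/\omega$. The residues of $\delta$
at $\lambda+u_1$ and $\lambda+u_2$ are
\[
\frac{r_1^3(1-\omega\vartheta)}{Q'(u_1)}\qquad\text{and}\qquad
\frac{r_2^3(1-\vartheta/\omega)}{Q'(u_2)} .
\]
Neither vanishes identically. So these two points are principal curvatures, say
$\lambda_1$ and $\lambda_2$, and the residues are $b_1^2>0$ and $b_2^2>0$.
Since $r_1r_2>0$ and $Q'(u_1)=-Q'(u_2)$, we get
$(1-\omega\vartheta)(1-\vartheta/\omega)<0$. In particular, $\omega\neq\pm1$.

As $h\geq3$, there is a further principal curvature $\lambda_3$ with
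$b_3\neq0$. By (\ref{key}), $b_3^2$ is a nonzero constant multiple of
$\vartheta$. Thus, for $j=1,2,3$, the function $b_j^2$ is a nonzero constant
multiple of $\vartheta-\vartheta_j$, where the numbers
$\vartheta_1=1/\omega$, $\vartheta_2=\omega$ and $\vartheta_3=0$ are distinct
and different from $\pm1$.

Put $y=1/\delta(\lambda)$. Evaluating (\ref{key}) at $u=0$ gives
\begin{equation}\label{ytheta}
Q(0)/y=1-(-1)^m\vartheta .
\end{equation}
Therefore
\begin{equation}\label{by}
b_j^2=k_j\,(1-y_j/y),\qquad j=1,2,3,
\end{equation}
with nonzero constants $k_j$ and distinct nonzero constants
$y_j=Q(0)/(1-(-1)^m\vartheta_j)$.

\emph{Step 2: $y$ is constant along the conics.} Fix $p\in\hM$ and a unit
vector $X\in E_p$, and use the notation of Lemma~\ref{inverse}. Since $E$ is
horizontal, we have $V(s)\in F$. Letting $z\to\lambda$ in the third and the
first identity of (\ref{char}), we obtain along the geodesic
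\[
y(s)=c\langle R(s)V(s),V(s)\rangle,\qquad y(s)=P_0\det R(s),
\]
where $P_0\neq0$ is the value of $P(z)/(z-\lambda)^m$ at $\lambda$. These
formulas extend $y$ to a Laurent polynomial in $\zeta=e^{i\sqrt\kappa\,s}$. The
map $s\mapsto\zeta$ is a local biholomorphism from $\C$ onto
$\C\setminus\{0\}$.

Let $s_0\in\C$ satisfy $y(s_0)=y_j$. As $y_j\neq0$, the operator $R(s_0)$ is
invertible. So near $s_0$ the operators $S(s)$ form a holomorphic family,
self-adjoint for a nondegenerate bilinear form, with characteristic polynomial
$P$. By Corollary~\ref{multone}, $\lambda_j$ is a simple root of $P$. Its
eigenline is thus the orthogonal complement of the image of $S(s)-\lambda_j$
and is not contained in that image, so it is not isotropic. Hence it is spanned
near $s_0$ by a holomorphic vector $e_j(s)$ with $\langle e_j,e_j\rangle=1$.

The projection onto this line is a fixed polynomial in $S(s)$. So the
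meromorphic continuation of $b_j^2$ equals $\langle U(s),e_j(s)\rangle^2$ near
$s_0$, and (\ref{by}) shows that $y-y_j$ has a multiple zero at $s_0$. This
holds for each of the three values $y_j$. By Lemma~\ref{laurent}, the function
$y(s)$ is constant.

\emph{Step 3: the value of $y$.} At $s_*=\pi/\sqrt\kappa$ we have
$R(s_*)=\beta-R$ and $V(s_*)=(\beta B-1)V$. Using (\ref{cube}) at $u=0$, we
find
\[
y(0)=y(s_*)=c\langle(\beta B-1)^3RV,V\rangle=Q(0)-y(0).
\]
As $p$ was arbitrary, $y=Q(0)/2$ on all of $M$. By (\ref{ytheta}), $\vartheta$
is constant, which is a contradiction.
\end{proof}

For $c=-1$, Propositions \ref{zero}, \ref{parabolic} and \ref{general} show
that all the spaces $T^0_\lambda$ vanish. So a hypersurface with constant
principal curvatures that is not an open part of a homogeneous one has
$h=2n-1$ on every regular open subset, and hence on a dense set. Conversely,
the homogeneous hypersurfaces have constant principal curvatures and satisfy
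$h<2n-1$, as recalled in the introduction. Their list is the one in
\cite{BT07}. This proves Theorem~\ref{main}.

\medskip

For $c=1$, Proposition~\ref{general} leaves only the value $\lambda=0$.

\begin{proposition}\label{zeroproj}
Suppose that $c=1$, that $\lambda=0$ is a principal curvature, and that
$T_0^0\neq0$. Then $P$ is an odd polynomial, $b_\lambda\neq0$, and
$g\equiv3\pmod4$.
\end{proposition}

\begin{proof}
Here $\beta=0$, $Q=0$ and $\vartheta=-1$. So (\ref{key}) says that
$P(-u)=-P(u)$. In particular, the multiplicity $m$ of $0$ is odd.

Fix $p\in\hM$ and put $H=\R x\oplus E_p$. Every unit vector of $H$ has the form
$x(s)=(\cos s)\,x+(\sin s)X$ with $s\in\R$ and a unit vector $X\in E_p$. By
Lemma~\ref{inverse}, the symmetric operator $R(s)$ on $F$ is the value at
$x(s)$ of a linear map defined on $H$. By (\ref{lift}), wherever $R(s)$ is
invertible we have
\[
\tr R(s)^{-2}=\tr\hS(s)^2=\tr S^2+2,
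\]
which is constant. Hence $R(s)^{-1}$ is bounded, and $R(s)$ is invertible for
all real $s$. Since $R(\pi)=-R(0)$, the dimension of $F$ is even. So
$\dim E=2n-\dim F$ is even too.

Assume that $b_\lambda=0$. Then $\dim E=m+1$ by Lemma~\ref{kernel}, and $H$ has
odd dimension. The skew form $\langle J\cdot,\cdot\rangle$ is therefore
degenerate on $H$, and we can choose $X$ and $s$ such that $V(s)=Jx(s)$ is
orthogonal to $H$. The kernel $H\cap x(s)^\perp$ of $\hS(s)$ then lies in
$V(s)^\perp$, and so in the kernel of $S(s)$. But it has dimension $m+1$,
whereas $S(s)$ has characteristic polynomial $P$. This contradiction shows that
$b_\lambda\neq0$.

It follows that $\dim H=m\geq3$ and $\dim F=2n-m+1$. The nonzero principal
curvatures are simple by Proposition~\ref{general}, so $g=2n-m$ and
$\dim F=g+1$. By a theorem of Adams, Lax and Phillips \cite{ALP65}, a
three-dimensional space of real symmetric $d\times d$ matrices whose nonzero
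elements are all invertible exists only if $4$ divides $d$. Thus $4$ divides
$g+1$.
\end{proof}

Let $c=1$. If all the spaces $T^0_\lambda$ vanish, then $h=g=2n-1$. Otherwise
Propositions \ref{general} and \ref{zeroproj} show that $h=g$ and that
alternative (ii) of Theorem~\ref{projective} holds. This applies to every
regular open subset, and their union is dense. In both alternatives $g$ is odd,
while a homogeneous hypersurface has $g\in\{2,3,5\}$. The proof of
Theorem~\ref{projective} is complete.

\begin{thebibliography}{99}

\bibitem{ALP65} J.~F.~Adams, P.~D.~Lax, R.~S.~Phillips: On matrices whose real
linear combinations are nonsingular, \emph{Proc. Amer. Math. Soc.} \textbf{16}
(1965), 318--322.

\bibitem{Be89} J.~Berndt: Real hypersurfaces with constant principal curvatures
in complex hyperbolic space, \emph{J. Reine Angew. Math.} \textbf{395} (1989),
132--141.

\bibitem{BB01} J.~Berndt, M.~Br\"uck: Cohomogeneity one actions on hyperbolic
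spaces, \emph{J. Reine Angew. Math.} \textbf{541} (2001), 209--235.

\bibitem{BD06} J.~Berndt, J.~C.~D\'{\i}az-Ramos: Real hypersurfaces with
constant principal curvatures in complex hyperbolic spaces, \emph{J. London
Math. Soc.} \textbf{74} (2006), 778--798.

\bibitem{BD07} J.~Berndt, J.~C.~D\'{\i}az-Ramos: Real hypersurfaces with
constant principal curvatures in the complex hyperbolic plane, \emph{Proc.
Amer. Math. Soc.} \textbf{135} (2007), 3349--3357.

\bibitem{BT07} J.~Berndt, H.~Tamaru: Cohomogeneity one actions on noncompact
symmetric spaces of rank one, \emph{Trans. Amer. Math. Soc.} \textbf{359}
(2007), 3425--3438.

\bibitem{Ca38} \'E.~Cartan: Familles de surfaces isoparam\'etriques dans les
espaces \`a courbure constante, \emph{Ann. Mat. Pura Appl.} \textbf{17} (1938),
177--191.

\bibitem{CR15} T.~E.~Cecil, P.~J.~Ryan: \emph{Geometry of Hypersurfaces},
Springer, New York, 2015.

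\bibitem{DD11} J.~C.~D\'{\i}az-Ramos, M.~Dom\'{\i}nguez-V\'azquez: Non-Hopf real
hypersurfaces with constant principal curvatures in complex space forms,
\emph{Indiana Univ. Math. J.} \textbf{60} (2011), 859--882.

\bibitem{DDS17} J.~C.~D\'{\i}az-Ramos, M.~Dom\'{\i}nguez-V\'azquez,
V.~Sanmart\'{\i}n-L\'opez: Isoparametric hypersurfaces in complex hyperbolic
spaces, \emph{Adv. Math.} \textbf{314} (2017), 756--805.

\bibitem{DDS19} J.~C.~D\'{\i}az-Ramos, M.~Dom\'{\i}nguez-V\'azquez,
V.~Sanmart\'{\i}n-L\'opez: Submanifold geometry in symmetric spaces of
noncompact type, arXiv:1901.04552.

\bibitem{Fe70} D.~Ferus: Totally geodesic foliations, \emph{Math. Ann.}
\textbf{188} (1970), 313--316.

\bibitem{GTY15} J.~Q.~Ge, Z.~Z.~Tang, W.~J.~Yan: A filtration for isoparametric
hypersurfaces in Riemannian manifolds, \emph{J. Math. Soc. Japan} \textbf{67}
(2015), 1179--1212.

\bibitem{Ki86} M.~Kimura: Real hypersurfaces and complex submanifolds in
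complex projective space, \emph{Trans. Amer. Math. Soc.} \textbf{296} (1986),
137--149.

\bibitem{Mo85} S.~Montiel: Real hypersurfaces of a complex hyperbolic space,
\emph{J. Math. Soc. Japan} \textbf{37} (1985), 515--535.

\bibitem{Mu80} H.~F.~M\"unzner: Isoparametrische Hyperfl\"achen in Sph\"aren,
\emph{Math. Ann.} \textbf{251} (1980), 57--71.

\bibitem{No75} K.~Nomizu: \'Elie Cartan's work on isoparametric families of
hypersurfaces, \emph{Proc. Sympos. Pure Math.} \textbf{27}, Part 1 (1975),
191--200.

\bibitem{Ta73} R.~Takagi: On homogeneous real hypersurfaces in a complex
projective space, \emph{Osaka J. Math.} \textbf{10} (1973), 495--506.

\bibitem{Ta75} R.~Takagi: Real hypersurfaces in a complex projective space with
constant principal curvatures I, II, \emph{J. Math. Soc. Japan} \textbf{27}
(1975), 43--53 and 507--516.

\bibitem{Wa83} Q.-M.~Wang: Real hypersurfaces with constant principal
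curvatures in complex projective spaces I, \emph{Sci. Sinica Ser. A}
\textbf{26} (1983), 1017--1024.

\end{thebibliography}

\end{document}
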